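# Wrapped Growth Diagrams, Profiles, and Monotone Patterns in Circular Permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Callan counted the circular permutations that avoid the monotone pattern of length 4. For longer monotone patterns, neither the asymptotics nor the nature of the counting sequence appears to have been determined, although for ordinary permutations both are given by classical theorems of Regev and Gessel. We settle both questions for every length $k$. The counting sequence is P-recursive, its growth rate is $\lfloor (k-1)^2/4\rfloor$, and we find its exact asymptotic form. One step uses the growth rule of Bloom and Saracino, in which a box bumped out of the last permitted row returns to the first. When negative parts are allowed, this rule characterizes circular avoidance, and it helps us read the longest decreasing subsequence over all rotations of a permutation from its Robinson-Schensted tableaux.

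## 1. Introduction

For $\sigma=\sigma_1\ldots\sigma_n\in S_n$, the *circular permutation* $[\sigma]$ is the set of the $n$ rotations $\sigma_i\ldots\sigma_n\sigma_1\ldots\sigma_{i-1}$. It *avoids* a pattern if every one of these rotations does. Let $C_n(k)$ be the number of circular permutations of length $n$ that avoid $k\ldots1$. By reversal, $C_n(k)$ also counts those that avoid $1\ldots k$.

For ordinary permutations, monotone patterns are well understood. Schensted's theorem expresses avoidance of $k\ldots1$ in terms of tableaux. Regev [14] finds the asymptotic number of avoiders, whose growth rate is $(k-1)^2$. Gessel [11] shows that this number is *P-recursive*, meaning that it satisfies a linear recurrence with polynomial coefficients.

Circular avoidance was introduced by Callan [6] and Vella [18]. One has $C_n(3)=1$, and Callan proves that
$$C_n(4)=2^n+1-2n-\binom n3 .$$
Czabarka and Wang [7] prove a circular Erdős-Szekeres theorem. Domagalski et al. [9] enumerate classes defined by sets of patterns of length 4, and leave longer patterns open. Eğecioğlu, Gaiser, and Yin [10] study patterns of length 3 that are avoided by only some of the rotations. We know of no earlier determination of $C_n(k)$, or of its growth rate, for any $k\ge5$.

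We prove circular analogues of all three classical theorems. In particular, $C_n(k)$ is P-recursive for every $k$, and for each fixed $m\ge1$,
$$C_n(2m+2)\sim 2\,\big(m(m+1)\big)^{n-1},\qquad C_n(2m+1)\sim \frac{m^{2n-m/2}}{m!}\left(\frac{n}{4\pi}\right)^{(m-1)/2}.\tag{1}$$
Our exact formula for $C_n(k)$ is a multiple sum, and we do not reduce it to a form as compact as Callan's.

Theorem 1, which enters the proof of (5), adapts a growth rule of Bloom and Saracino [4]. The map $\phi^*$ of Backelin, West, and Xin [2] repeatedly replaces an occurrence of $k\ldots1$ by one of its rotations. Bloom and Saracino compute this map by changing Fomin's growth rule so that a box bumped from row $k-1$ lands in row 1, where it has the same effect as a marker. We will arrange for *every* marker to be a bump of this kind. As in [4], we then compare two diagrams or paths by means of data that survive local changes. Dobner [8] develops the same rule into a correspondence for cylindric tableaux, and relates it to work of Neyman and Elizalde. Splitting an integer vector into two partitions, each with its own growth diagram, is a device used by Pfannerer, Rubey, and Westbury [13].

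Section 2 collects the background. In Section 3 we reformulate circular avoidance and prove P-recursiveness, assuming a "Main Lemma" and one auxiliary lemma. Section 4 introduces our tool, the "profiles", and proves the auxiliary lemma. The Main Lemma and the analogue of Schensted's theorem are proved in Section 5. Section 6 gives a circular analogue of Dilworth's theorem and deduces (1) from it.

## 2. Review of Background Material

### *2.1. Rotations and two-layered patterns*

For $a,b\geq0$ let $J_{a,b}=a\ldots1\,(a+b)\ldots(a+1)$. The rotations of $k\ldots1$ are the patterns $J_{a,b}$ with $a+b=k$. Write $\mathrm{cd}(\sigma)$ for the greatest length of a decreasing subsequence in a rotation of $\sigma$. Then
$$nC_n(k)=|\{\sigma\in S_n:\mathrm{cd}(\sigma)\le k-1\}|.$$

We draw $\sigma$ on an $n\times n$ board, with a marker in column $u$ and row $\sigma_u$, counting from the left and from the bottom. The corners of the squares are the points $(x,y)$ with $0\le x,y\le n$. Let $f(x,y)$ and $g(x,y)$ be the lengths of the longest decreasing sequences of markers southwest and northeast of $(x,y)$, respectively. Then $\sigma$ contains $J_{a,b}$ exactly when $f\ge a$ and $g\ge b$ at some corner. Hence
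$$\mathrm{cd}(\sigma)=\max_{x,y}\big(f(x,y)+g(x,y)\big).\tag{2}$$

### *2.2. Growth diagrams*

Edges are directed rightward and upward. The bottom and left edges of a square are *incoming*, and the other two are *outgoing*. A horizontal edge is *late* if it lies above the marker in its column. A vertical edge is *late* if it lies to the right of the marker in its row. All other edges are *early*.

The following facts are standard ([17], Sections 7.11, 7.13 and Appendix 1). Let $\lambda(x,y)$ be the Robinson-Schensted shape of the markers southwest of $(x,y)$. It has $f(x,y)$ rows. It is unchanged along an early edge. Along a late edge it gains a box, and we label the edge with the row of that box. The labels are determined by Fomin's rules.

1. If a square has no marker and its incoming edges do not carry equal labels, then opposite edges carry the same label or no label.
2. If both incoming edges are labeled $a$, then both outgoing edges are labeled $a+1$.
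3. If the square has a marker, then both outgoing edges are labeled 1.

For a standard Young tableau $T$, let $T^x$ be the shape formed by its entries $1,\ldots,x$. The insertion and recording tableaux $P,Q$ of $\sigma$ satisfy $\lambda(n,y)=P^y$ and $\lambda(x,n)=Q^x$. The map $\sigma\mapsto(P,Q)$ is a bijection onto pairs of tableaux of equal shape, and $\sigma$ is an involution exactly when $P=Q$.

Turning the board through $180^\circ$ gives a second diagram $\mu(x,y)$, built from the markers northeast of $(x,y)$. This partition has $g(x,y)$ rows. It loses a box along each early edge and is unchanged along late edges.

### *2.3. Binomial sums*

Following Bostan, Lairez, and Salvy [5], a *binomial sum* is a function of integer variables obtained from the Kronecker delta, geometric sequences, and binomial coefficients by linear combinations, products, affine substitutions, and indefinite summation. Multinomial coefficients and indicator functions of linear inequalities are examples. They prove that a binomial sum in one variable is P-recursive.

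For partitions $\alpha\subseteq\beta$ with at most $d$ rows, the number of standard tableaux of skew shape $\beta/\alpha$ is ([17], Corollary 7.16.3)
$$\mathrm{syt}(\beta/\alpha)=\sum_{w\in S_d}\mathrm{sgn}(w)\,\frac{(|\beta|-|\alpha|)!}{\prod_{i=1}^d(\beta_i-\alpha_{w(i)}-i+w(i))!},\tag{3}$$
where terms with a negative argument are omitted. This is a signed sum of multinomial coefficients.

## 3. The Reformulation of Circular Avoidance

Fix $D\geq 2$. A *signature* is a weakly decreasing vector in $\mathbb Z^D$.

**Definition.** A *wrapped diagram of order $D$* assigns a signature $\nu(x,y)$ to each corner of the board, with $\nu(0,n)=\nu(n,0)=0$. Along each edge exactly one entry increases by 1, and the index of this entry labels the edge. Every square must obey the following rule.

> If the incoming labels differ, then opposite edges have equal labels. If both are $a$, then both outgoing labels are $a+1$, where $D+1$ is read as 1.

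A square whose incoming labels are both $D$ is called a *wrap*.

This is the rule of [4] with $k=D+1$, except that entries may be negative and there is no separate rule for markers.

**Theorem 1.** If $\mathrm{cd}(\sigma)\le D$, then
$$\nu=(\lambda_1,\ldots,\lambda_D)-(\mu_D,\ldots,\mu_1)$$
is a wrapped diagram whose wraps are the markers of $\sigma$. This construction is a bijection from $\{\sigma\in S_n:\mathrm{cd}(\sigma)\le D\}$ onto the wrapped diagrams of order $D$ with exactly $n$ wraps.

*Proof.* Clearly each $\nu(x,y)$ is a signature, and $\nu(0,n)=\nu(n,0)=0$. A late edge keeps its label. An early edge along which $\mu$ loses a box in row $j$ receives the label $D+1-j$.

If all four edges of a square are late, the rule follows from rules 1 and 2 for $\lambda$. If all four are early, it follows from rules 1 and 2 for $\mu$. No wrap occurs in either case. A square with a marker is a wrap, by rule 3 for both diagrams.

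In any other square, one pair of opposite edges is late and the other is early. By symmetry assume that the horizontal pair is late. By rule 1, both horizontal edges have some label $a$, and both vertical edges have some label $D+1-j$. At the southeast corner $\lambda$ has at least $a$ rows and $\mu$ has at least $j$. Thus $a+j\le D$ by (2), so the two labels differ, as required.

Conversely, take any wrapped diagram. Define the *level* of an edge to be the value, before the increase, of the entry that it raises. Levels are negative on the bottom and left borders and nonnegative on the top and right borders. In a square with distinct incoming labels, opposite edges have equal levels. If both incoming labels are $a<D$, the outgoing level is at most the incoming level, since signatures are weakly decreasing. So levels can rise only at wraps, and every row and column contains a wrap.

If there are exactly $n$ wraps, they are therefore the markers of a permutation $\sigma$. Moreover, the late edges are precisely those of nonnegative level. Incoming edges with equal labels have equal levels, so they are both late or both early. It follows that the positive entries of $\nu$ obey Fomin's rules and form $\lambda$. In the same way the negative entries, negated and reversed, form $\mu$. Hence $f+g\le D$ at every corner, and $\nu$ is the diagram constructed from $\sigma$. $\Box$

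**Example.** For $\sigma=2413$ and $D=3$ we obtain the following diagram, in which a bar denotes a minus sign. Its wraps are the squares $(1,2),(2,4),(3,1),(4,3)$.
$$\begin{array}{ccccc}
000&100&200&210&220\\
00\bar1&10\bar1&100&110&210\\
0\bar1\bar1&1\bar1\bar1&10\bar1&11\bar1&110\\
0\bar1\bar2&0\bar1\bar1&00\bar1&10\bar1&100\\
0\bar2\bar2&0\bar1\bar2&00\bar2&00\bar1&000
\end{array}$$

**Main Theorem.** Let $B$ be a set of patterns of the form $J_{a,b}$ that includes $(d+1)\ldots1$ for some $d\ge1$. Then the number of permutations in $S_n$ avoiding every member of $B$ is a binomial sum in $n$. The same is true of the number of such involutions.

**Corollary.** For every $k\ge2$, the sequence $C_n(k)$ is P-recursive.

*Proof.* Taking $B=\{J_{a,b}:a+b=k\}$ shows that $nC_n(k)$ is P-recursive, and division by $n$ preserves this property. $\Box$

The difficulty in proving the Main Theorem is that (2) involves every corner of the board. We will compute $f$ and $g$ from the top and right borders alone.

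**Notation.** Put $t^+=\max(t,0)$. For a partition $\kappa$, let $G(\kappa)$ be the set of its column lengths, together with 0. The *value* of a sequence of integers is
$$v(c_0,\ldots,c_m)=c_0-\sum_{t=1}^m(c_{t-1}-c_t)^+=\frac12\Big(c_0+c_m-\sum_{t=1}^m|c_t-c_{t-1}|\Big).$$

**Definitions.** Let $T$ be a standard tableau of size $n$, and let $r_t$ be the row containing $t$. For $0\le x\le n$ and $i,j\ge0$:

- $K_T(x,i)$ is the maximum of $v(c_x,\ldots,c_n,i)$ over all choices of $c_t\in G(T^t)$.
- $L_T(x,j)$ is the length of the longest strictly increasing subsequence of $r_{x+1}\ldots r_n$ whose terms are at most $j$.

**Main Lemma.** Suppose the tableaux $P,Q$ of $\sigma$ have at most $d$ rows. Then at every corner,
$$f(x,y)=\max_{0\le i\le d}\big(K_Q(x,i)+K_P(y,i)-i\big),\tag{4}$$
$$g(x,y)=\max_{0\le j\le d}\big(L_Q(x,j)+L_P(y,j)-j\big).\tag{5}$$

We also need to know that $K_T$ and $L_T$ can be followed with a bounded amount of memory.

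**Lemma 1.** Fix $d$. There is a finite poset of *states*, and a way of attaching states $s_n\le s_{n-1}\le\cdots\le s_0$ to each standard tableau $T$ of size $n$ with at most $d$ rows, such that the following hold. All the functions mentioned depend only on $d$.

(i) $s_n$ is a function of $G(T^n)$, and $s_{x-1}$ is a function of $s_x$, $r_x$, and $G(T^{x-1})$.

(ii) For $0\le i\le d$, the numbers $K_T(x,i)$ and $L_T(x,i)$ are functions of $s_x$.

(iii) Each state $z$ determines sets $R(z),\Gamma(z)\subseteq\{1,\ldots,d\}$. We always have $\Gamma(s_x)\subseteq G(T^x)$. Also, $s_{x-1}=s_x$ if and only if $r_x\in R(s_x)$ and $\Gamma(s_x)\subseteq G(T^{x-1})$.

*Proof of the Main Theorem.* Only tableaux with at most $d$ rows need be considered. The *history* of such a tableau is the chain $z_1<\cdots<z_m$ of distinct states among $s_n,\ldots,s_0$. There are finitely many possible histories.

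By the Main Lemma and (ii), the histories of $P$ and $Q$ determine the set of pairs $(f(x,y),g(x,y))$. They therefore determine whether $\sigma$ avoids $B$. So there is a finite set $\mathcal A$ of pairs of histories, independent of $n$, such that the number of avoiders is
$$\sum_{(h,h')\in\mathcal A}\ \sum_{\kappa}t_h(\kappa)\,t_{h'}(\kappa).\tag{6}$$
Here $\kappa$ runs over the partitions of $n$ with at most $d$ rows, and $t_h(\kappa)$ counts the tableaux of shape $\kappa$ with history $h$. The number of involutions is $\sum_{(h,h)\in\mathcal A}\sum_\kappa t_h(\kappa)$.

To compute $t_h(\kappa)$ for $h=(z_1,\ldots,z_m)$, cut the sequence $T^n,\ldots,T^0$ into runs on which the state is constant. Say the $e$th run descends from $\beta^e$ to $\alpha^e$. By (i) and (iii), the ends of the runs must satisfy these conditions:

- We have $\beta^1=\kappa$ and $\alpha^m=\emptyset$, and $G(\kappa)$ yields the state $z_1$.
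- The shape $\beta^{e+1}$ is $\alpha^e$ with one box removed. The row of this box and the set $G(\beta^{e+1})$ take $z_e$ to $z_{e+1}$.
- We have $\alpha^e\subseteq\beta^e$, and the two shapes agree in all rows outside $R(z_e)$. Both $G(\alpha^e)$ and $G(\beta^e)$ contain $\Gamma(z_e)$.

Given such ends, (iii) leaves one requirement on the $e$th run: each of its shapes $\theta$ must have $\Gamma(z_e)\subseteq G(\theta)$. Let $\rho^e$ be the partition with one column of length $j$ for each $j\in\Gamma(z_e)$. The requirement says that the entrywise difference $\theta-\rho^e$ is a partition. Hence
$$t_h(\kappa)=\sum\ \prod_{e=1}^m\mathrm{syt}\big((\beta^e-\rho^e)/(\alpha^e-\rho^e)\big),\tag{7}$$
where the sum is over all ends satisfying the three conditions.

These conditions form a fixed Boolean combination of linear inequalities in a fixed number of integers, each between 0 and $n$. By (3) and (7), both counts are binomial sums. $\Box$

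It remains to establish Lemma 1 and the Main Lemma.

## 4. Profiles

**Definitions.** A *profile* is a function $H:\mathbb Z\to\mathbb Z$ with $H(j)-H(j-1)\in\{0,1\}$ for all $j$. The pointwise maximum $H\vee H'$ of two profiles is a profile. The *cone* $\langle c,m\rangle$ is the profile $j\mapsto m-(c-j)^+$. Note that $\langle c,m\rangle\le H$ if and only if $m\le H(c)$.

For $a\in\mathbb Z$ and a partition $\kappa$, define
$$U_aH=H\vee\langle a,H(a-1)+1\rangle,\qquad V_aH=H\vee\langle a-1,H(a)\rangle,\qquad W_\kappa H=\bigvee_{c\in G(\kappa)}\langle c,H(c)\rangle .$$

Thus $U_a$ changes only the values at $j\ge a$, replacing $H(j)$ by $\max(H(j),H(a-1)+1)$. This is Schensted's insertion into a single column. Similarly $V_a$ changes only the values at $j<a$, replacing $H(j)$ by $\max(H(j),H(a)-a+j+1)$.

The next lemma says that these operators respect the rule for wrapped diagrams.

**Lemma 2.** If $a\ne b$ then $V_bU_a=U_aV_b$. For every $a$ we have $V_{a+1}U_{a+1}=U_aV_a$.

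*Proof.* For $a\neq b$ we show that both products send $H$ to $U_aH\vee V_bH$. Each product is clearly at least this large.

We have $V_bU_aH=U_aH\vee\langle b-1,U_aH(b)\rangle$. If $U_aH(b)=H(b)$, the cone lies below $V_bH$. Otherwise $a<b$ and $U_aH(b)=H(a-1)+1\le U_aH(b-1)$, so the cone lies below $U_aH$.

Likewise $U_aV_bH=V_bH\vee\langle a,V_bH(a-1)+1\rangle$. If $V_bH(a-1)=H(a-1)$, the cone lies below $U_aH$. Otherwise $a<b$ and $V_bH(a-1)+1=H(b)-b+a+1\le V_bH(a)$, so the cone lies below $V_bH$.

For the second assertion, observe that $U_{a+1}H(a+1)=H(a)+1$ and $V_aH(a-1)=H(a)$. So both products send $H$ to $H\vee\langle a,H(a)+1\rangle$. $\Box$

**Lemma 3.** For a word $a_1\ldots a_m$, let $\mathrm{inc}(i,j)$ and $\mathrm{dec}(i,j)$ be the lengths of its longest strictly increasing and strictly decreasing subsequences with terms in $(i,j]$. Then
$$U_{a_m}\cdots U_{a_1}H(j)=\max_{i\le j}\big(H(i)+\mathrm{inc}(i,j)\big),$$
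$$V_{a_m}\cdots V_{a_1}H(i)=\max_{j\ge i}\big(H(j)-(j-i)+\mathrm{dec}(i,j)\big).$$

*Proof.* For $m=0$ both formulas hold because $H$ is a profile. Appending a letter $a\in(i,j]$ replaces $\mathrm{inc}(i,j)$ by $\max(\mathrm{inc}(i,j),\mathrm{inc}(i,a-1)+1)$, and replaces $\mathrm{dec}(i,j)$ by $\max(\mathrm{dec}(i,j),\mathrm{dec}(a,j)+1)$. Other letters have no effect. These are the recursions given by $U_a$ and $V_a$. $\Box$

**Lemma 4.** If $NW,NE,SW,SE$ are the values of $\lambda$ at the corners of a square, then
$$W_{SE}W_{NE}W_{NW}=W_{SE}W_{SW}W_{NW}.$$

*Proof.* For any $\kappa$, the profile $W_{SE}W_\kappa W_{NW}H$ is the maximum, over $i\in G(NW)$ and $j\in G(SE)$, of the cones
$$\Big\langle j,\ H(i)-\min_{c\in G(\kappa)}\big((i-c)^++(c-j)^+\big)\Big\rangle .$$
Let $I$ be the closed interval with endpoints $i$ and $j$. Then $(i-c)^++(c-j)^+=(i-j)^++\mathrm{dist}(c,I)$. So it suffices to show that $G(NE)$ and $G(SW)$ are at the same distance from $I$.

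*Case 1: Some incoming edge is early.* If there is no marker, then $\{NE,SW\}=\{NW,SE\}$. If there is a marker, then $SW=NW$ and $G(NE)\supseteq G(NW)$. Either way both distances are 0.

*Case 2: The bottom and left edges are late, with labels $a\ne b$.* Adding a box in row $a$ changes one column length from $a-1$ to $a$. So if neither $i$ nor $j$ is in $G(NE)$, then $i=a-1$ and $j=b-1$, and $\min(a,b)\in G(NE)\cap I$. If neither is in $G(SW)$, then $i=b$ and $j=a$, and $\max(a,b)-1\in G(SW)\cap I$. Again both distances are 0.

*Case 3: Both incoming edges are late, with label $a$.* Here $NW=SE$. We get $SW$ by shortening a column of length $a$ in this partition, and $NE$ by lengthening one. If $i=j=a$ and there is only one such column, both distances are 1. Otherwise both are 0. $\Box$

*Proof of Lemma 1.* The state $s_x$ has two components. The first consists of the restrictions to $[0,d]$ of the profiles
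$$H^i_x=W_{T^x}W_{T^{x+1}}\cdots W_{T^n}\langle i,i\rangle\qquad(0\le i\le d).$$
The second consists of the numbers $\ell_x(a,j)$ for $0\le a\le j\le d$. Here $\ell_x(a,j)$ is the length of the longest strictly increasing subsequence of $r_{x+1}\ldots r_n$ with terms in $(a,j]$. (Finite data of this second kind also underlie the stylic monoid of [1].)

Observe that $W_\kappa H\le H$, with equality on $G(\kappa)$. Hence $H_x^i(0)=0$, and all entries of a state lie in $[0,d]$. As $x$ decreases, the $H^i_x$ weakly decrease and the $\ell_x(a,j)$ weakly increase. We order the states accordingly.

We have $H^i_{x-1}=W_{T^{x-1}}H^i_x$ and $\ell_n=0$. Also
$$\ell_{x-1}(a,j)=\max\big(\ell_x(a,j),\,1+\ell_x(r_x,j)\big)\quad\text{if }a<r_x\le j,$$
while the other entries are unchanged. This proves (i). Since $v$ is invariant under reversal, $K_T(x,i)=H^i_x(d)$. Together with $L_T(x,j)=\ell_x(0,j)$, this proves (ii).

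For (iii), let $R(z)$ be the set of rows $r_x$ for which the displayed recursion changes nothing. Call $j\in\{1,\ldots,d\}$ a *shoulder* of $H$ if $H(j)>H(j-1)$ and either $j=d$ or $H(j+1)=H(j)$. We claim that, when $\kappa$ has at most $d$ rows, $W_\kappa H=H$ on $[0,d]$ if and only if $G(\kappa)$ contains every shoulder of $H$.

If $j$ is a shoulder and $c\in[0,d]$ differs from $j$, then $\langle c,H(c)\rangle(j)<H(j)$. So the condition is necessary. Conversely, take $j\in\{1,\ldots,d\}$. If $H(j)>H(j-1)$, move right to the end of the rising stretch within $[0,d]$. Otherwise move left to the start of the flat stretch within $[0,d]$. We arrive at a point $c$, either a shoulder or 0, with $\langle c,H(c)\rangle(j)=H(j)$. This proves the claim.

Let $\Gamma(z)$ be the set of all shoulders of the profiles in $z$. The claim gives the criterion for $s_{x-1}=s_x$. It also gives $\Gamma(s_x)\subseteq G(T^x)$, because $W_\kappa W_\kappa=W_\kappa$. $\Box$

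## 5. The Proof of the Main Lemma

Fix a corner $(x,y)$, and consider paths from $(x,n)$ to $(n,y)$ that step right and down. The *outer* path passes through $(n,n)$, and the *inner* path passes through $(x,y)$. One can be turned into the other by moves that replace the top and right edges of a square by its left and bottom edges. For each of (4) and (5) we define a number that these moves preserve, and we evaluate it on both paths.

*Proof of (5).* Apply Theorem 1 with $D=2n$, and rename the label $D+1-j$ of each early edge as $1-j$. Late edges then have labels in $[1,n]$, and early edges have labels in $[1-n,0]$. In every square, including those with markers, either distinct labels pass through or equal labels increase by 1.

Start with the profile $\langle0,0\rangle$ and follow a path. Apply $U_a$ at each right step labeled $a$, and $V_a$ at each down step labeled $a$. By Lemma 2 the final profile does not depend on the path. We compute its value at 0.

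On the outer path, the right steps spell the rows of $x+1,\ldots,n$ in $Q$. By Lemma 3 they produce a profile with value $L_Q(x,j)$ at each $j\ge0$. The down steps spell the rows of $n,\ldots,y+1$ in $P$. By Lemma 3 again, the final value at 0 is
$$\max_{j\ge0}\big(L_Q(x,j)-j+L_P(y,j)\big).$$
Taking $j>d$ gives nothing larger, since no label here exceeds $d$.

On the inner path, we claim that the profile on reaching $(x,y')$ is $\langle-g(x,y'),0\rangle$. This holds for $y'=n$. Suppose the current profile is $\langle -p,0\rangle$, where $\mu$ has $p$ rows. The next label $a$ is either positive, or equal to $1-j$ where $\mu$ gains a box in row $j\le p+1$. In both cases $a\ge-p$, so $V_a$ produces $\langle\min(-p,a-1),0\rangle$. This proves the claim.

Now put $p=g(x,y)$. Along the right steps $\mu(x,y)$ is emptied one box at a time, so all labels exceed $-p$. Rows $p,p-1,\ldots,1$ of $\mu$ disappear in that order, so the labels contain the subsequence $1-p,\ldots,-1,0$. By Lemma 3 the final value at 0 is $p$. $\Box$

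*Proof of (4).* A *route* along a path is a choice of an element of $G(\lambda)$ at each of its corners. Start with the profile $H(j)=j$, and apply $W_\lambda$ at each corner of the path in turn. The final value at $n$ is the largest value $v$ of a route. By Lemma 4 this number does not depend on the path.

The value of a sequence is at most each of its terms. So every route along the inner path has value at most $f(x,y)$, which is the largest element of $G(\lambda(x,y))$. Choosing the number of rows of $\lambda$ at every corner gives a route that falls to $f(x,y)$ and then rises. Its value is exactly $f(x,y)$.

The shapes on the outer path are $Q^x,\ldots,Q^n=P^n,\ldots,P^y$. From the definition of $v$,
$$K_Q(x,i)+K_P(y,i)-i=\max v(c_x,\ldots,c_n,i,c'_n,\ldots,c'_y),$$
where the maximum is over $c_t\in G(Q^t)$ and $c'_t\in G(P^t)$. Deleting the terms $i$ and $c'_n$ leaves a route along the outer path, and does not lower the value. Conversely, every such route is obtained with its value unchanged by taking $i=c'_n=c_n\le d$. So the largest value of a route along the outer path is the right side of (4). $\Box$

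The Main Lemma is now proved, and with it the Main Theorem. Substituting (4) and (5) into (2) gives the circular analogue of Schensted's theorem.

**Theorem 2.** Put $M_T(i,j)=\max_x\big(K_T(x,i)+L_T(x,j)\big)$. If the tableaux $P,Q$ of $\sigma$ have at most $d$ rows, then
$$\mathrm{cd}(\sigma)=\max_{0\le i,j\le d}\big(M_P(i,j)+M_Q(i,j)-i-j\big).$$

## 6. Cyclic Covers and Asymptotics

A permutation avoids $(d+1)\ldots1$ exactly when it is a union of $d$ increasing sequences. In the circular setting, increasing sequences are replaced by closed increasing curves on a torus.

**Definitions.** A *drop* of a permutation $\tau$ is an index $u$ with $\tau(u)\le u$. A *cover* of $\sigma\in S_n$ is any $\tau\in S_n$, regarded as a way of arranging the markers of $\sigma$ in cycles. A cycle of $\tau$ has *type* $(a,b)$ if it has $a$ drops and the corresponding cycle of $\sigma\tau\sigma^{-1}$ has $b$ drops. Note that $a,b\ge1$. The *cost* of $\tau$ is the sum of $a+b$ over its cycles.

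The next result is in the spirit of the cyclic min-max theorems of Bessy and Thomassé [3].

**Theorem 3.** For $n\ge2$, the least cost of a cover of $\sigma$ is $\mathrm{cd}(\sigma)$.

*Proof.* Put $\omega(u,u')=[u'\le u]+[\sigma_{u'}\le\sigma_u]$, where a bracket is 1 if its condition holds and 0 otherwise. The cost of $\tau$ is $\sum_u\omega(u,\tau(u))$, and $\omega$ satisfies the triangle inequality.

Let $X$ be the set of positions of an occurrence of $J_{a,b}$. Put $t_u=1$ on its first layer and $t_u=0$ on its second. Then $\omega(u,u')\ge1+t_{u'}-t_u$ for all $u,u'\in X$, so every permutation of $X$ costs at least $|X|$. Deleting the other positions from the cycles of $\tau$ does not raise the cost. Hence every cover costs at least $\mathrm{cd}(\sigma)$.

Conversely, let $c$ be the least cost. By Egerváry's duality theorem for the assignment problem ([16], Chapter 17), there are integers $s_u,t_u$ such that
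$$t_{u'}-s_u\le\omega(u,u')\ \text{ for all }u,u',\qquad \sum_u(t_u-s_u)=c.$$
Let $X=\{u:t_u>s_u\}$. If $|X|\le1$, then $c\le2\le\mathrm{cd}(\sigma)$.

Otherwise take distinct $u,u'\in X$. Since $\omega(u,u')+\omega(u',u)=2$, adding the two inequalities gives $(t_u-s_u)+(t_{u'}-s_{u'})\le2$. Therefore $t_u-s_u=1$ throughout $X$, so $c\le|X|$. Both inequalities must also be tight, so $\omega(u,u')=1+t_{u'}-t_u$.

It follows that $t$ takes at most two values on $X$, and that these are consecutive. Markers with the same $t$ form a decreasing sequence. Those with the larger $t$ lie southwest of those with the smaller. Thus $X$ is an occurrence of some $J_{a,b}$, and $c\le\mathrm{cd}(\sigma)$. $\Box$

**Lemma 5.** Let $E_l(a)$ be the number of $l$-cycles in $S_l$ with $a$ drops. Then $E_l(a)\le a^{l-1}$, and $E_l(a)\sim a^{l-1}$ for fixed $a$ as $l\to\infty$.

*Proof.* The drops cut the cycle into $a$ increasing runs. Number the runs $0,\ldots,a-1$ in cyclic order, which can be done in $a$ ways. Let $w_u$ be the number of the run containing $u$. The word $w_1\ldots w_l$ determines the cycle and the numbering, so $aE_l(a)\le a^l$. Every word in which each letter occurs in both halves arises in this way, and almost all words have this property. $\Box$

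**Theorem 4.** The asymptotic formulas (1) hold. In particular, for $k\ge3$ we have $\lim_{n\to\infty} C_n(k)^{1/n}=\lfloor(k-1)^2/4\rfloor$.

*Proof.* Put $d=k-1$. By Theorem 3, $nC_n(k)$ counts the $\sigma$ that have a cover of cost at most $d$. We first count the pairs $(\sigma,\tau)$ of cost at most $d$, and then show that almost all of them have distinct $\sigma$.

*Step 1: Counting pairs.* Consider pairs whose cycles are listed in order, with types $(a_i,b_i)$ and lengths $n_i$ for $1\le i\le r$. For each cycle we choose its positions, its values, a cycle on each of these two sets, and one of the $n_i$ bijections that carry the first cycle to the second. The number of pairs is therefore
$$\binom{n}{n_1,\ldots,n_r}^2\prod_{i=1}^r n_i\,E_{n_i}(a_i)\,E_{n_i}(b_i).\tag{8}$$

Let $\gamma=\sum_i\sqrt{a_ib_i}$, and let $\Pr$ be the multinomial distribution with $n$ trials and probabilities $\sqrt{a_ib_i}/\gamma$. By Lemma 5, (8) is at most $n^r\gamma^{2n}\Pr(n_1,\ldots,n_r)^2$. Stirling's formula gives $\max\Pr=O(n^{-(r-1)/2})$. So the sum of (8) over all lengths is
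$$O\big(n^{(r+1)/2}\gamma^{2n}\big).\tag{9}$$

Only finitely many lists of types have cost at most $d$. By the Cauchy-Schwarz inequality, each of them satisfies
$$\gamma^2\le\Big(\sum a_i\Big)\Big(\sum b_i\Big)\le\lfloor d^2/4\rfloor.$$
For equality throughout, the types must be proportional, and their sum must be $(\lfloor d/2\rfloor,\lceil d/2\rceil)$ or its reverse.

If $d=2m+1$, equality forces a single cycle, of type $(m,m+1)$ or $(m+1,m)$, because $m$ and $m+1$ are coprime. Call these pairs *principal*. By (8) and Lemma 5, their number is asymptotic to
$$2n\big(m(m+1)\big)^{n-1}.\tag{10}$$

If $d=2m$, equality forces $a_i=b_i$ and $r\le m$. Call a pair *principal* if it has $m$ cycles, all of type $(1,1)$. The number of these pairs is
$$\frac1{m!}\sum_{n_1+\cdots+n_m=n}\binom{n}{n_1,\ldots,n_m}^2n_1\cdots n_m.$$
By Hoeffding's inequality [12], only the terms with all $|n_i-n/m|\le n^{2/3}$ matter. Richmond and Shallit [15] show that
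$$\sum_{n_1+\cdots+n_m=n}\binom{n}{n_1,\ldots,n_m}^2\sim m^{2n+m/2}(4\pi n)^{(1-m)/2}.$$
So the number of principal pairs is asymptotic to
$$n\cdot\frac{m^{2n-m/2}}{m!}\left(\frac n{4\pi}\right)^{(m-1)/2}.\tag{11}$$

In both cases (9) shows that the remaining pairs are negligible. Hence (10) and (11) are asymptotic upper bounds for $nC_n(k)$.

*Step 2: Most principal pairs are good.* Fix $0<\eta<1/(3d)$. Place the marker in column $u$ at the point $(u/n,\sigma_u/n)$ of the torus $(\mathbb R/\mathbb Z)^2$, and measure distances in the maximum norm. A cycle of length $l$ and type $(a,b)$ lifts to a sequence of points $(x_j,y_j)\in\mathbb R^2$, $j\in\mathbb Z$, in which both coordinates increase by amounts in $(0,1]$. This sequence satisfies $(x_{j+l},y_{j+l})=(x_j+a,y_j+b)$.

Call the cycle *straight* if $l\ge d/\eta$ and, for all $i$ and $j$,
$$|x_j-x_i-a(j-i)/l|\le\eta,\qquad |y_j-y_i-b(j-i)/l|\le\eta.$$
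Call a principal pair *good* if its cycles are straight and markers in different cycles are more than $2\eta$ apart. We show that a uniformly random principal pair is good with probability $1-O(\eta)-o(1)$.

Suppose $d$ is odd, and condition on the type $(a,b)$. Number the runs of $\tau$ at random, as in Lemma 5. The resulting word $w$ is uniform on a set containing almost all words. Up to translation, the $x_j$ are the points of the sets $u/n+w_u+a\mathbb Z$, listed in increasing order. By Hoeffding's inequality, with probability tending to 1 each letter occurs $s/a+O(n^{2/3})$ times among $w_1,\ldots,w_s$, for all $s$ at once. This gives the condition on the $x_j$. The same argument for $\sigma\tau\sigma^{-1}$ gives the condition on the $y_j$.

Suppose $d$ is even. With probability tending to 1, all $n_i$ are within $n^{2/3}$ of $n/m$. Given the $n_i$, the position set and the value set of the $i$th cycle are uniform $n_i$-subsets of $\{1,\ldots,n\}$. Hoeffding's inequality for sampling without replacement shows that all cycles are straight with probability tending to 1.

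Straightness depends only on these sets, so condition on them. Let $\theta_i$ be the value of $y-x$ modulo 1 at the leftmost marker of the $i$th cycle. On that cycle, $y-x$ stays within $2\eta$ of $\theta_i$. So if markers from cycles $i$ and $j$ are within $2\eta$, then $\theta_i$ and $\theta_j$ are within $8\eta$. The leftmost marker of each cycle takes a uniformly random value from its value set, independently of the other cycles. By straightness, any arc of length $16\eta$ contains a proportion $O(\eta)+o(1)$ of that set. So different cycles come within $2\eta$ with probability $O(\eta)+o(1)$.

*Step 3: In a good pair, $\sigma$ determines $\tau$.* Consider a marker with lift $(x_i,y_i)$. Every marker within $2\eta$ of it belongs to the same cycle, whose type $(a,b)$ has coprime entries. Suppose $(x_j,y_j)$ is within $2\eta$ of $(x_i+p,y_i+q)$ for some integers $p,q$. With $t=(j-i)/l$, straightness gives $|at-p|\le3\eta$ and $|bt-q|\le3\eta$. Then
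$$|aq-bp|\le3\eta d<1,$$
so $(p,q)$ is an integer multiple of $(a,b)$. After changing $j$ by a multiple of $l$, we may assume that $p=q=0$.

Straightness also puts $(x_{i+1},y_{i+1})$ within $2\eta$ of $(x_i,y_i)$. Therefore the successor of a marker under $\tau$ is the marker with the least positive horizontal displacement from it, among those within distance $2\eta$. This description involves only $\sigma$.

So $nC_n(k)$ is at least the number of good pairs. Letting $n\to\infty$ and then $\eta\to0$ shows that (10) and (11) are also asymptotic lower bounds. Dividing by $n$ gives (1). $\Box$

For $k=3$ and $k=4$, Theorem 4 gives $C_n(3)\sim1$ and $C_n(4)\sim2^n$, in agreement with the known formulas. The next two cases are
$$C_n(5)\sim\frac{4^n}{8}\sqrt{\frac n\pi},\qquad C_n(6)\sim\frac{6^n}{3}.$$
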